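\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{An oscillation criterion for the stability of localized states of the conservative complex Swift-Hohenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study real localized states of the conservative cubic-quintic complex Swift-Hohenberg equation. The Vakhitov-Kolokolov criterion of Kusdiantara and Susanto assumes that the linearized operator $L_-$ has no positive eigenvalue, a property they checked numerically. We prove that it holds if and only if the profile has simple zeros, positive maxima and negative minima. The equivalence is valid for every cubic coefficient $b_3$ when the squared amplitude is at most $3b_3/4$, and for every localized state when $b_3$ is small. For small $b_3$, the criterion therefore holds unconditionally on the whole continuum bifurcating from zero, and its stability assertions hold for all localized states. In particular, stability in the dissipative equation implies stability in the conservative one. Finally, real energy minimizers exist at every power. They are orbitally stable as a set when $b_3$ is small, while for large $b_3$ their number of unstable eigenvalues grows at least linearly with the power.
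\end{abstract}

\section{Introduction}

The Swift-Hohenberg equation (SHE) \cite{SH} is a standard model of pattern formation \cite{CH}. With competing cubic and quintic terms, it has localized states that lie on two snaking branches joined by rungs \cite{WC,BK}. The same profiles are standing waves of the conservative complex SHE (CSHE). This is a fourth-order nonlinear Schr\"odinger equation, of the type that describes quartic solitons in optics \cite{BR}. In the dissipative equation, stability is decided by one self-adjoint operator, $L_+$. The conservative equation also involves a second one, $L_-$.

Kusdiantara and Susanto \cite{KS} compared the two stability problems. Their Theorem 1 is a Vakhitov-Kolokolov criterion \cite{VK,Gr,GSS}, which expresses stability in the CSHE through the number $n_+(L_+)$ of positive eigenvalues of $L_+$ and the slope of the power curve. It assumes $n_+(L_-)=0$. For second-order equations, Sturm's theorem reads this condition off the profile. The fourth-order profiles change sign infinitely often, and in \cite{KS} the condition is supported by computations at $b_3=2$.

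The same obstacle appears in the cubic fourth-order equation. Parker and Aceves \cite{PA} take the sign of $L_-$ and the simplicity of its kernel as a hypothesis. Natali and Pastor \cite{NP} verify it for an explicit positive soliton, and Posukhovskyi and Stefanov \cite{PS} obtain the sign for normalized ground states of pure-power equations. Curran and Marangell \cite{CM} show that $n_+(L_\pm)$ are numbers of conjugate points; see \cite{BJP} for $L_+$ in the SHE. These counts apply to arbitrary profiles, but they require solving the linearized equation, which is done numerically. To our knowledge, no criterion in terms of the shape of an oscillating profile was available.

We give such a criterion. Call $u$ \emph{alternating} if $uu''<0$ at each of its critical points. Theorem \ref{T1} states that
\[
n_+(L_-)=0\iff u\text{ is alternating}\iff u'^2-uu''>0\text{ on }\R,
\]
provided that $\|u\|_\infty^2\le 3b_3/4$ or that $b_3$ is below an absolute constant. The second case is uniform in the width of the state and in its number of humps. The main tool is an exact identity of Picone type \cite{Sw}. It is built from $u$ and $u'$, although only $u$ belongs to the kernel of $L_-$. Describing fourth-order profiles by their sequence of extrema is familiar from the variational theory \cite{KKV,vdBV}; here that description is linked to the spectrum of $L_-$.

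The paper is organized as follows. Section \ref{S2} sets up the model, and Section \ref{S3} describes the shape and size of localized states. Section \ref{S4} proves the oscillation criterion and applies it to the bifurcating branches. Section \ref{S5} gives the resulting Vakhitov-Kolokolov criterion. Section \ref{S6} constructs stable states of every power for small $b_3$, and shows that the criterion fails for large $b_3$. Section \ref{S7} concludes.

\section{Main model}\label{S2}

We write $b=b_3>0$. The dissipative SHE is $u_t=-(1+\partial_{xx})^2u-\omega u+bu^3-u^5$, and the conservative CSHE is
\begin{equation}\label{gov}
i\psi_t=-(1+\partial_{xx})^2\psi+b|\psi|^2\psi-|\psi|^4\psi .
\end{equation}
Equation \eqref{gov} conserves the power and the energy,
\[
P(\psi)=\int|\psi|^2dx,\qquad
E(\psi)=\int\Big(|\psi''+\psi|^2-\frac b2|\psi|^4+\frac13|\psi|^6\Big)dx .
\]
It is globally well posed in $H^2(\R)$, since this space is an algebra and $P$ and $E$ bound its norm. Steady states of the SHE and real standing waves $\psi=e^{-i\omega t}u(x)$ of \eqref{gov} both solve
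\begin{equation}\label{ode}
u''''+2u''+G'(u)=0,\qquad G(u)=\frac{1+\omega}{2}u^2-\frac b4u^4+\frac16u^6 .
\end{equation}
A \emph{localized state} is a nonzero real solution $u\in H^2(\R)$ with $\omega>0$. It is analytic. Since the origin is a saddle-focus of \eqref{ode}, it decays exponentially with its derivatives and has infinitely many zeros in each tail. It satisfies the first integral
\begin{equation}\label{H}
u'u'''-\tfrac12u''^2+u'^2+G(u)=0 .
\end{equation}

Linearizing \eqref{gov} gives the eigenvalue problem
\begin{equation}\label{stab}
\lambda r=L_-s,\qquad \lambda s=-L_+r,\qquad L_\pm=-(\partial_x^4+2\partial_x^2+V_\pm),
\end{equation}
where
\[
V_-=G'(u)/u=1+\omega-bu^2+u^4,\qquad V_+=G''(u)=1+\omega-3bu^2+5u^4 .
\]
The essential spectrum of $L_\pm$ is $(-\infty,-\omega]$, and $L_-u=L_+u'=0$. On real $H^2$ we use the quadratic forms of $-L_\pm$,
\[
Q_\pm(v)=\int\big(v''^2-2v'^2+V_\pm v^2\big)dx ,
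\]
so that $n_+(L_\pm)=0$ means $Q_\pm\ge0$. Orthogonality always refers to $L^2$. A state is \emph{stable in the SHE} if $n_+(L_+)=0$. It is \emph{spectrally stable} in the CSHE if \eqref{stab} has no eigenvalue with positive real part. Orbital stability is meant in complex $H^2$, modulo translations and phase rotations.

We work under either of the conditions
\[
\text{(H1)}\quad \|u\|_\infty^2\le\tfrac34b,\qquad\qquad\text{(H2)}\quad b\le b_* .
\]
Here $b_*\in(0,1/2]$ is an absolute constant, which is decreased finitely many times in the proofs. Condition (H2) places no restriction on $u$ or $\omega$.

\section{Localized states}\label{S3}

For a localized state $u$, put
\begin{gather*}
w=u''+u,\qquad \rho=u^2+u'^2,\qquad \sigma=w^2+w'^2,\\
Z=u'^2-uu''=\rho-uw .
\end{gather*}
Let $F(u)=G(u)-u^2/2$ and $f(u)=F'(u)=\omega u-bu^3+u^5$. Equations \eqref{ode} and \eqref{H} become
\begin{equation}\label{wH}
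w''+w=-f(u),\qquad uw+u'w'=\tfrac12w^2-F(u),
\end{equation}
and differentiation gives
\begin{equation}\label{Z}
Z'=u'w-uw',\qquad Z''=w^2+uf(u).
\end{equation}
We also need
\[
\Omega(u)=2G(u)-uG'(u),\qquad q=\frac{\Omega(u)}{u^2}=\frac b2u^2-\frac23u^4 .
\]
Note that $\Omega'(u)=u(V_--V_+)$, and that $q\ge0$ exactly when $u^2\le3b/4$.

\begin{lemma}\label{L1}
\textup{(i)} On a half-line where $bu^2\le\omega$, the function $Z$ is positive and strictly convex.

\textup{(ii)} Assume \textup{(H1)} or \textup{(H2)}. Then $u$ is alternating if and only if $Z>0$ on $\R$. If $u$ is not alternating, then either $u=u'=u''=0$ at some point, or there is an interval $[x_1,x_2]$ on which $u\neq0$, with $Z<0$ inside and $Z=0$ at both ends.
\end{lemma}

\begin{proof}
On the half-line in (i), $Z''\ge w^2+u^6$ by \eqref{Z}, and $Z,Z'\to0$ at infinity. This proves (i).

For (ii), we first show that $G(u(x))>0$ wherever $u(x)\ne0$. Under (H2) this follows from $2G/u^2\ge1-3b^2/16$. Under (H1), the identity $(G/u^2)'=-\Omega/u^3$ shows that $G/u^2$ decreases strictly with $|u|$ on the range of $u$. It therefore suffices to consider a global maximum of $|u|$, where we may assume $u>0$. There $G=u''^2/2\ge0$ by \eqref{H}. If $G=0$, then $u''=0$, and maximality gives $u'''=0$ and $u''''\le0$. But $u''''=-G'(u)=\Omega/u\ge0$. Hence $G'(u)=0$ and $u$ is constant, which is impossible.

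At a critical point $Z=-uu''$, so $Z>0$ implies that $u$ is alternating. Suppose now that $Z\le0$ somewhere. If this happens at a zero of $u$, then $u'=0$ there, and $u''=0$ by \eqref{H}. In that case $u$ is not alternating.

Otherwise $u\ne0$ on the set $\{Z\le0\}$, which is bounded by (i). Put $t=u'/u$. At a zero of $Z$ we have $u''=t^2u$, and \eqref{H} gives
\[
tZ'=t^4u^2-u'u'''=\tfrac12t^4u^2+t^2u^2+G(u)>0 .
\]
Thus the zeros of $Z$ are simple, and each component of $\{Z\le0\}$ is an interval $[x_1,x_2]$ with $t(x_1)<0<t(x_2)$. Inside it there is a zero of $u'$, at which $uu''=-Z>0$. \qed
\end{proof}

The next two lemmas concern small $b$. The first uses a weighted energy estimate, as in \cite{CE}. In this section and the next, $c$ and $C$ denote positive absolute constants.

\begin{lemma}\label{L2}
If $b\le1/2$, every localized state satisfies $\omega<b^2/4$, $\rho\le Cb$ and $\sigma\le Cb^3$.
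\end{lemma}

\begin{proof}
Integrating $Z''$ over $\R$ shows that $\omega-bu^2+u^4<0$ somewhere, so $\omega<b^2/4$. Fix $x_0$ and let $\chi=\sech(b(x-x_0))$. Then $|\chi''|\le b^2\chi$ and $\int\chi=\pi/b$. We have
\begin{equation}\label{up}
\int\chi u'^2=\int\chi(u^2-uw)+\tfrac12\int\chi''u^2\le\int\chi\big(2u^2+\tfrac12w^2\big),
\end{equation}
and so $\int\chi|Z|\le\int\chi(\frac72u^2+w^2)$. Multiplying the second identity in \eqref{Z} by $\chi$ and integrating gives
\[
\int\chi(w^2+u^6)\le\int\chi\big(bu^4+\tfrac72b^2u^2+b^2w^2\big)
\le\int\chi\big(\tfrac12u^6+Cb^3+\tfrac14w^2\big).
\]
Hence $\int\chi(w^2+u^6)\le Cb^2$. H\"older's inequality and \eqref{up} now give $\int\chi\rho\le C$.

On $I=[x_0,x_0+1/b]$ we therefore have $\min_I\rho\le Cb$ and $\int_I|w|\le C\sqrt b$. Since $|(\sqrt\rho)'|\le|w|$, it follows that $\rho(x_0)\le Cb$. As $x_0$ is arbitrary, $|f(u)|\le Cb^{5/2}$ everywhere, and
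\[
\int\chi w'^2=\int\chi\big(w^2+wf(u)\big)+\tfrac12\int\chi''w^2\le Cb^2 .
\]
So $\min_I\sigma\le Cb^3$. The inequality $|(\sqrt\sigma)'|\le|f(u)|$ then gives $\sigma(x_0)\le Cb^3$. \qed
\end{proof}

\begin{lemma}\label{L3}
If $b\le b_*$, every alternating localized state satisfies $\rho\le\frac{19}{20}b$.
\end{lemma}

\begin{proof}
Otherwise there are $b_n\to0$ and alternating states $u_n$ that violate the bound. Passing to a subsequence, $\mu_n=\omega_n/b_n^2\to\mu$. Let
\[
h(y)=\mu-\tfrac34y+\tfrac58y^2 ,
\]
and choose $y_0\in(\frac9{10},\frac{19}{20})$ with $h(y_0)\ne0$. Translate $u_n$ so that $\rho_n(0)=y_0b_n$. We now drop the index from $b,u,w$, and put
\[
X=bx,\qquad A_n=b^{-1/2}(u-iu')e^{-ix},\qquad B_n=b^{-3/2}(w-iw')e^{-ix}.
\]
These functions are uniformly bounded by Lemma \ref{L2}. With $U=\operatorname{Re}(A_ne^{iX/b})$, they satisfy
\[
\frac{dA_n}{dX}=-\frac i2\big(B_n+\bar B_ne^{-2iX/b}\big),\qquad
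\frac{dB_n}{dX}=i\big(\mu_nU-U^3+U^5\big)e^{-iX/b}.
\]
By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly in $X$ to a bounded pair $(A,B)$. The oscillating terms disappear from the integrated equations by the Riemann-Lebesgue lemma. Thus
\[
B=2iA',\qquad 4A''=h(|A|^2)A,\qquad |A(0)|^2=y_0 .
\]
By \eqref{wH}, $\operatorname{Re}(A_n\bar B_n)=O(b)$, so $\operatorname{Im}(A\bar A')=0$. After multiplication by a constant phase, $A(0)>0$ and $A'(0)$ is real. Hence $A$ is real.

We claim that $A$ has no zero. A zero $X_0$ would be simple. Since $Z_n/b\to A^2$ locally uniformly, $Z_n$ would have local minima at points $x_n$ with $bx_n\to X_0$. At these points $\rho=o(b)$ and $\sigma/b^3\to4A'(X_0)^2>0$. By \eqref{Z}, the condition $Z'=0$ means that $(u,u')=k(w,w')$ for some real $k$, and $k^2=\rho/\sigma=o(b^{-2})$. For large $n$ we get
\[
|F(u)|\le Cb^2u^2=Cb^2k^2w^2\le\tfrac12w^2 .
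\]
Then \eqref{wH} gives $0\le k\sigma\le w^2$, so that $Z=k(k\sigma-w^2)\le0$. This contradicts Lemma \ref{L1}.

So $A$ is positive and bounded, and it is nonconstant because $h(y_0)\neq0$. It satisfies
\[
4A'^2=\Phi(A^2),\qquad \Phi(y)=\tfrac5{24}y^3-\tfrac38y^2+\mu y+\text{const}.
\]
Let $y_1=\inf A^2\ge0$ and $y_2=\sup A^2\ge y_0$. The cubic $\Phi$ is nonnegative on $[y_1,y_2]$ and vanishes at both ends, so its third root satisfies $y_3\ge y_2$. Therefore $2y_2\le y_1+y_2+y_3=9/5$, which contradicts $y_0>9/10$. \qed
\end{proof}

The number $9/10$ is the squared amplitude at the Maxwell point of the envelope equation. It exceeds $3/4$, which is why (H1) alone does not cover states with long periodic plateaus.

\section{Spectrum of the operator $L_-$}\label{S4}

We can now state the oscillation criterion.

\begin{theorem}\label{T1}
For a localized state satisfying \textup{(H1)} or \textup{(H2)}, the following are equivalent:
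\begin{itemize}
\item[(a)] $n_+(L_-)=0$;
\item[(b)] $u$ is alternating;
\item[(c)] $u'^2-uu''>0$ on $\R$.
\end{itemize}
When they hold, $\ker L_-=\spn\{u\}$.
\end{theorem}

The proof rests on the following identity, which holds for every localized state.

\begin{lemma}\label{L4}
Let $\alpha,\beta$ be smooth functions on an interval with $u\alpha'+u'\beta'=0$. Put
\begin{gather*}
v=\alpha u+\beta u',\qquad \tau=u'\alpha'+u''\beta',\\
p_1=-\alpha(u'''+2u')+\beta G'(u),\qquad p_2=\alpha u''+\beta u''' .
\end{gather*}
Then $Z\beta'=-u\tau$ and
\begin{equation}\label{picone}
v''^2-2v'^2+V_-v^2=\tau^2+qZ\beta^2+\mathcal B',\qquad \mathcal B=vp_1+v'p_2+qu\,v\beta .
\end{equation}
\end{lemma}

\begin{proof}
The constraint gives $v'=\alpha u'+\beta u''$, $v''=p_2+\tau$ and $u\tau=-Z\beta'$. Differentiating and using \eqref{ode},
\[
(vp_1+v'p_2)'=v''p_2-2v'^2+v\big(\alpha V_-u+\beta V_+u'\big)+R,
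\]
where
\[
R=v\big(-\alpha'(u'''+2u')+\beta'G'(u)\big)+v'(\alpha'u''+\beta'u''').
\]
Expand $R-\tau p_2$ in $\alpha$ and $\beta$, and use the constraint and \eqref{H}. The coefficient of $\alpha$ is
\[
\beta'\big(2u'u'''+2u'^2-u''^2+uG'\big)=-\Omega\beta',
\]
and the coefficient of $\beta$ is
\[
\alpha'\big(u''^2-2u'u'''-2u'^2-uG'\big)=\Omega\alpha' .
\]
Since $(v''+\tau)p_2=v''^2-\tau^2$, we obtain
\[
(vp_1+v'p_2)'=v''^2-2v'^2+V_-v^2-\tau^2-(V_--V_+)u'v\beta-\Omega(\alpha\beta'-\alpha'\beta).
\]
Next, $(qu)'=(V_--V_+-q)u'$, $uv'-u'v=-Z\beta$ and $v\beta'=u(\alpha\beta'-\alpha'\beta)$. Hence
\[
(qu\,v\beta)'=(V_--V_+)u'v\beta-qZ\beta^2+\Omega(\alpha\beta'-\alpha'\beta).
\]
Adding the last two identities gives \eqref{picone}. \qed
\end{proof}

\noindent\textit{Proof of Theorem \ref{T1}.} Statements (b) and (c) are equivalent by Lemma \ref{L1}.

\smallskip
\emph{(c) implies (a).} Since $Z>0$, every $v\in C_c^\infty(\R)$ has the form used in Lemma \ref{L4}, with
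\[
\alpha=\frac{u'v'-u''v}{Z},\qquad \beta=\frac{u'v-uv'}{Z}.
\]
Therefore
\[
Q_-(v)=\sum_I Q_I(v),\qquad Q_I(v)=\int_I\big(\tau^2+qZ\beta^2\big)dx,
\]
where $I$ runs over the intervals between consecutive zeros of $u$. We show that $Q_I\ge0$, with equality only if $\beta=0$ on $I$. Let $a=\max_I|u|$. If $a^2\le3b/4$, this is immediate from the sign of $q$, which settles case (H1).

It remains to treat $3b/4<a^2\le19b/20$ under (H2), by Lemma \ref{L3}. We may assume that $0\in I$ and $u(0)=a$. Since $u''+u=O(b^{3/2})$, we have $u=a(\cos x+O(b))$ in $C^2[-\pi,\pi]$. So the ends of $I$ are $\pm\pi/2+O(b)$, and $Z=a^2(1+O(b))$ on $I$. It follows that $|qZ|\le Cb^3$ and
\[
\int_IqZ\,dx=\frac\pi4a^4(b-a^2)+O(b^4)\ge cb^3 .
\]
Let $d=\max_I|\beta-\beta(0)|$. From $Z\beta'=-u\tau$ we get $d^2\le Cb^{-1}\int_I\tau^2$. Hence
\begin{align*}
Q_I(v)&\ge\int_I\tau^2+cb^3\beta(0)^2-Cb^3\big(|\beta(0)|d+d^2\big)\\
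&\ge(1-Cb^2)\int_I\tau^2+\frac c2b^3\beta(0)^2 ,
\end{align*}
which proves the claim for small $b_*$.

Each $Q_I$ is continuous on $H^2$. By density, $Q_-\ge Q_I\ge0$ on $H^2$, which is (a). If $L_-v=0$, then $\beta=0$ on $I$, so $v/u$ is constant on $I$. Uniqueness for the linear equation gives $v\in\spn\{u\}$.

\smallskip
\emph{(a) implies (b).} Suppose that $u$ is not alternating, and consider the two cases of Lemma \ref{L1}.

If $u=u'=u''=0$ at $x_0$, let $v=u$ for $x\le x_0$ and $v=0$ for $x\ge x_0$. Then $v\in H^2$, and $Q_-(v)=0$ by \eqref{picone}. If $Q_-$ were nonnegative, $v$ would solve $L_-v=0$. This is impossible for a nonzero function that vanishes on a half-line.

In the other case, let $t_j=u'(x_j)/u(x_j)$ and
\[
v=\begin{cases}0,&x\le x_1,\\ u'-t_1u,&x_1\le x\le x_2,\\ (t_2-t_1)u,&x\ge x_2.\end{cases}
\]
Since $Z(x_j)=0$, the function $u'-t_ju$ vanishes at $x_j$ together with its derivative. Thus $v\in H^2$. Apply \eqref{picone} on each piece, with constant $\alpha$ and $\beta$. At $x_1$, both one-sided values of $\mathcal B$ are zero. At $x_2$, the left and right values of $(\alpha,\beta)$ differ by $(-t_2,1)$. Using $t_2u=u'$ and $t_2u'=u''$, the values of $\mathcal B$ differ by
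\[
(t_2-t_1)\big(2u'u'''+2u'^2-u''^2+uG'+\Omega\big),
\]
which vanishes by \eqref{H}. Consequently
\[
Q_-(v)=\int_{x_1}^{x_2}qZ\,dx .
\]
Under (H1) this is negative. Under (H2), the inequality $Z\le0$ gives $u^2\le uw$, so $u^2\le w^2\le Cb^3<3b/4$ on $[x_1,x_2]$. The integral is again negative. \qed

\begin{remark}
The argument for (H1) also applies to the cubic equation $u''''+2\nu u''+\kappa u-u^3=0$ with $\nu\ge0$ and $\kappa>\nu^2$, which includes pure-quartic solitons. One replaces the coefficient $2$ of the second derivative by $2\nu$, and puts $w=u''+\nu u$. Now $q=u^2/2$, so no amplitude bound is needed. For these parameters, the hypothesis on $L_-$ in \cite{PA} holds exactly for the alternating profiles.
\end{remark}

We next apply Theorem \ref{T1} to the bifurcation diagram. The symmetric and anti-symmetric states that bifurcate from $\omega=0$ \cite{IP,BK} have the form
\begin{equation}\label{onset}
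u(x)=\sqrt{\frac{8\omega}{3b}}\,\sech\Big(\frac{\sqrt\omega\,x}{2}\Big)\cos(x+\phi)+o(\sqrt\omega)\qquad(\omega\downarrow0),
\end{equation}
uniformly in $x$, with $\phi$ a multiple of $\pi/2$.

\begin{theorem}\label{T2}
Fix $b>0$.
\begin{itemize}
\item[(i)] The states \eqref{onset} satisfy \textup{(H1)} and are alternating for small $\omega$.
\item[(ii)] Let $\mathcal C\subset(0,\infty)\times H^2$ be a connected set of localized states $(\omega,u)$, each satisfying \textup{(H1)} or \textup{(H2)}. If one of them is alternating, then all are.
\end{itemize}
In particular, for $b\le b_*$ we have $n_+(L_-)=0$ and $\ker L_-=\spn\{u\}$ on the entire connected components containing the states \eqref{onset}, including all secondary branches. For any $b$, the same holds along the bifurcating branches for as long as $\|u\|_\infty^2$ stays at most $3b/4$.
\end{theorem}

\begin{proof}
(i) Condition (H1) is clear. Choose $R$ with $\frac83\sech^2(R/2)<1$. For small $\omega$ we have $bu^2\le\omega$ on $|x|\ge R/\sqrt\omega$, so $Z>0$ there by Lemma \ref{L1}(i). Now take any $\omega_n\to0$ and $|x_n|\le R/\sqrt{\omega_n}$. Along a subsequence, $\omega_n^{-1/2}u_n(x_n+\cdot)$ converges locally uniformly to $a\cos(x+\phi')$ with $a>0$. By \eqref{ode}, the convergence also holds in $C^2_{\rm loc}$. So $Z_n(x_n)/\omega_n\to a^2>0$, which proves (i).

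(ii) The subset of $\mathcal C$ on which $Q_-\ge0$ is closed. At each of its points, Theorem \ref{T1} shows that $0$ is a simple isolated eigenvalue at the top of the spectrum of $L_-$. For nearby states, $L_-$ changes by a small bounded operator, so its spectrum in some fixed interval $(-\varepsilon,\infty)$ is a single simple eigenvalue. That eigenvalue is $0$, because $L_-u=0$. The subset is therefore also open, and Theorem \ref{T1} completes the proof. \qed
\end{proof}

\section{Vakhitov-Kolokolov stability criterion}\label{S5}

Let $m(u)$ be the largest dimension of a subspace of $u^\perp$ on which $Q_+$ is negative definite. Call $u$ \emph{nondegenerate} if $\ker L_+=\spn\{u'\}$. Such a state lies on a smooth branch parametrized by $\omega$, with $P'(\omega)=2\langle L_+^{-1}u,u\rangle$. If $P'(\omega)\ne0$, then
\[
m(u)=\begin{cases}n_+(L_+)-1,&P'(\omega)>0,\\ n_+(L_+),&P'(\omega)<0.\end{cases}
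\]
This formula is standard, as are the following two facts \cite{Gr,GSS,KP}. Both assume that $n_+(L_-)=0$ and $\ker L_-=\spn\{u\}$.
\begin{itemize}
\item[(K1)] Problem \eqref{stab} has exactly $m(u)$ eigenvalues with positive real part, and they are real. Indeed, for $\lambda\neq0$ it reduces to a self-adjoint problem on $u^\perp$, in which $-\lambda^2$ is a critical value of $Q_+(r)/\langle(-L_-)^{-1}r,r\rangle$.
\item[(K2)] If $m(u)=0$, $u$ is nondegenerate and $P'(\omega)\ne0$, then $u$ is orbitally stable.
\end{itemize}
Theorem 1 of \cite{KS} is (K1) written in terms of $n_+(L_+)$ and $P'(\omega)$. The next theorem makes no spectral assumption on $L_-$.

\begin{theorem}\label{T3}
Let $u$ be a localized state.
\begin{itemize}
\item[(i)] Suppose that $u$ is alternating and satisfies \textup{(H1)} or \textup{(H2)}, as on the branches of Theorem \ref{T2}. Then \eqref{stab} has exactly $m(u)$ unstable eigenvalues, and they are real.
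\item[(ii)] If $b\le b_*$ and $m(u)=0$, then $u$ is alternating and spectrally stable. In particular, every localized state that is stable in the SHE is spectrally stable in the CSHE.
\item[(iii)] In either case, if $m(u)=0$, $u$ is nondegenerate and $P'(\omega)\ne0$, then $u$ is orbitally stable.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{T1}, (K1) and (K2), we only need to show that $m(u)\ge1$ for non-alternating states when $b$ is small. Suppose instead that $b_n\to0$ and that $u_n$ are non-alternating states with $m(u_n)=0$. Translate them so that $u_n'(0)=0$ and $u_n(0)u_n''(0)\ge0$.

Divide $u_n$ by the length of the vector $(u_n,u_n'',u_n''')(0)$, and call the result $U_n$. By Lemma \ref{L2}, $V_\pm\to1$ and $2G(u_n)/u_n^2\to1$ uniformly. Since $L_-U_n=0$, a subsequence converges in $C^4_{\rm loc}$ to a nonzero solution $U$ of $(1+\partial_{xx})^2U=0$. We have $U'(0)=0$, and \eqref{H} together with the sign condition gives $U''(0)=U(0)$. After a further constant rescaling,
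\[
U=x\cos(x+\phi)-\sin(x+\phi),\qquad U'=-x\sin(x+\phi)
\]
for some $\phi$.

For large $\ell$, define on $[-\ell,\ell]$
\[
g=\frac{(\ell-x)^2}{4\ell}\sin(x+\phi)+\kappa\zeta,\qquad
\zeta=x\Big(1-\frac{x^2}{\ell^2}\Big)^2\cos(x+\phi).
\]
The values of $g$ and $g'$ agree with those of $U'$ and $U''$ at $-\ell$, and they vanish at $\ell$. We choose $\kappa$ so that
\begin{equation}\label{orth}
\tfrac12U(-\ell)^2+\int_{-\ell}^{\ell}gU\,dx=0 .
\end{equation}
For $\kappa=0$ the left side is $O(\ell^2)$, by an integration by parts. Also $\int\zeta U=c\ell^3+O(\ell^2)$ with $c>0$. Thus $\kappa=O(1/\ell)$. Since $\zeta''+\zeta=O(1)$,
\begin{equation}\label{mid}
\int_{-\ell}^\ell(g''+g)^2dx=\int_{-\ell}^{\ell}\Big(\frac{\ell-x}{\ell}\Big)^2\cos^2(x+\phi)\,dx+O(1)=\frac43\ell+O(1).
\end{equation}

Let $v_n=U_n'$ for $x\le-\ell$ and $v_n=0$ for $x\ge\ell$. On $[-\ell,\ell]$, let $v_n$ be $g$ plus a cubic polynomial chosen so that $v_n\in H^2$. This polynomial tends to zero as $n\to\infty$. By \eqref{orth}, replacing $\kappa$ by suitable $\kappa_n\to\kappa$ makes $v_n\perp u_n$. Write
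\[
Q_+(v_n)=\int\big((v_n''+v_n)^2+(V_+-1)v_n^2\big)dx .
\]
Put $Y=U_n'$ and $S=Y''+Y$. Since $L_+Y=0$, the integral over $x\le-\ell$ equals $(SY'-S'Y)(-\ell)$. As $n\to\infty$, this tends to $-2\ell+\sin2(\phi-\ell)$. Together with \eqref{mid}, we obtain
\[
\lim_{n\to\infty}Q_+(v_n)=-\tfrac23\ell+O(1).
\]
For fixed large $\ell$ the limit is negative, which contradicts $m(u_n)=0$. \qed
\end{proof}

\section{States of prescribed power}\label{S6}

We now show that Theorem \ref{T3}(ii) produces stable states at every power, and that it is false for large $b$. Let
\[
e(P)=\inf\{E(u):\ u\in H^2(\R)\text{ real},\ P(u)=P\},
\]
and let $\mathcal M_P$ be the set of minimizers. Only real competitors are allowed, so minimality alone does not give stability in the CSHE.

\begin{theorem}\label{T4}
For all $b,P>0$, the set $\mathcal M_P$ is nonempty and consists of localized states with $m(u)=0$.
\begin{itemize}
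\item[(i)] If $b\le b_*$, each $u\in\mathcal M_P$ is alternating and spectrally stable, and the set $\mathcal O_P=\{e^{i\theta}u:\theta\in\R,\ u\in\mathcal M_P\}$ is orbitally stable.
\item[(ii)] There is an absolute constant $b^*$ with the following property. For $b\ge b^*$ there are $c,C>0$, depending only on $b$, such that for each $u\in\mathcal M_P$ both $n_+(L_-)$ and the number of real unstable eigenvalues of \eqref{stab} are at least $cP-C$.
\end{itemize}
\end{theorem}

\begin{proof}
Constants in this proof may depend on $b$.

\smallskip
\emph{Step 1: minimizers have $\omega>0$.} A minimizer solves \eqref{ode} for some real $\omega$, and $Q_+\ge0$ on $u^\perp$. The location of the essential spectrum forces $\omega\ge0$. Suppose that $\omega=0$. Then
\[
\big(\sigma+\tfrac38b\rho^2\big)'=b\big(2u^3w'+\tfrac32\rho u'w\big)-2u^5w' .
\]
The polynomial in parentheses on the right has mean zero under simultaneous rotation of $(u,u')$ and $(w,w')$. So the first term is the derivative, along this rotation, of a polynomial $-\Lambda$ that is cubic in $(u,u')$ and linear in $(w,w')$.

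Put $K=\sigma+\frac38b\rho^2+\Lambda$. For large $x$, $K$ is comparable to $\sigma+\rho^2>0$, and
\[
K'=w\,\partial_{u'}\Lambda-f(u)\,\partial_{w'}\Lambda-2u^5w'=O(\rho K).
\]
Since $\rho$ is integrable, $K$ stays away from zero as $x\to\infty$. But $u\in H^4$, so $K\to0$, a contradiction.

\smallskip
\emph{Step 2: minimizing sequences converge up to translations.} The bound $E(u)\ge\|u''+u\|_2^2-\frac3{16}b^2P$ shows that they are bounded in $H^2$. Trial functions $\sqrt\varepsilon\,\varphi(\varepsilon x)\cos x$ give $e(P)<0$. Translating compactly supported functions apart shows that $e$ is subadditive. Hence $e$ is strictly decreasing.

We use the profile decomposition in $H^2$ \cite{HK,LZZ}. Along a subsequence, a minimizing sequence can be written for every $J$ as $\sum_{j\le J}u^j(\cdot-x_n^j)+r_n^J$. The translations diverge from one another, $P$ and $E$ split additively up to $o(1)$, and $\limsup_n\|r_n^J\|_4\to0$ as $J\to\infty$. With $P_j=P(u^j)$, this gives $\sum P_j\le P$ and
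\[
\sum E(u^j)\le e(P)\le e\Big(\sum P_j\Big)\le\sum e(P_j)\le\sum E(u^j).
\]
So $\sum P_j=P$, and every nonzero profile is a minimizer. If there are two, say $u^1$ and $u^2$, then also $e(P_1+P_2)=e(P_1)+e(P_2)$.

We exclude this by exchanging tails, in the spirit of the cutting arguments of \cite{KKV}. By Step 1 and Lemma \ref{L1}(i), the angle $\vartheta=\arg(u-iu')$ satisfies $\vartheta'=Z/\rho>0$ in the tails, where it is unbounded. The right tail of $u^1$ is therefore a spiral $\log\rho=g_1(\vartheta)$, $\vartheta\ge\vartheta_1$, with $g_1(+\infty)=-\infty$. The left tail of $u^2$ is a spiral $\log\rho=g_2(\vartheta)$, $\vartheta\le\vartheta_2$, with $g_2(-\infty)=-\infty$. For a large integer $k$, the function $g_1(\vartheta)-g_2(\vartheta-2\pi k)$ changes sign on $[\vartheta_1,\vartheta_2+2\pi k]$. Hence the two spirals meet.

Cut both profiles at the meeting point and exchange their right parts. This gives two nonzero $H^2$ functions with total power $P_1+P_2$ and total energy $e(P_1+P_2)$. By subadditivity both are minimizers, so both are smooth. However, Lemma \ref{L1}(i) gives $Z'<0$ on one side of the junction and $Z'>0$ on the other. This is a contradiction.

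There is thus a single profile, and it has power $P$. The remainder tends to zero in $L^2$, and then in $H^2$ because its energy tends to zero. So $\mathcal M_P$ is nonempty and compact modulo translations.

\smallskip
\emph{Step 3: proof of (i).} Theorem \ref{T3}(ii) gives the first assertion. By Theorem \ref{T1} and compactness, there is $c_P>0$ such that $Q_-(s)\ge c_P\|s\|_{H^2}^2$ for all $u\in\mathcal M_P$ and $s\perp u$.

Let $\psi$ have power $P$ and lie at a small distance $d$ from $\mathcal O_P$. After a phase rotation, $\psi=r+is$ with $s\perp u$ and $\|\psi-u\|_{H^2}=O(d)$ for some $u\in\mathcal M_P$. Put $\tilde r=(P/P(r))^{1/2}r$. Since $E'(u)[u]=-2\omega P$ and $P(r)=P-P(s)$, we have $E(r)=E(\tilde r)+(\omega+O(d))P(s)$. Expanding $E$ in $s$ then gives
\[
E(\psi)=E(\tilde r)+Q_-(s)+O(d)\|s\|_{H^2}^2\ge E(\tilde r)+\tfrac12c_P\|s\|_{H^2}^2 .
\]
Suppose that $\psi_n$ stay in a small neighbourhood of $\mathcal O_P$, with $P(\psi_n)\to P$ and $E(\psi_n)\to e(P)$. After normalizing the power, the inequality shows that $s_n\to0$ and that $\tilde r_n$ is a minimizing sequence. By Step 2, the distance from $\psi_n$ to $\mathcal O_P$ tends to zero. Since $P$ and $E$ are conserved, solutions that start sufficiently close to $\mathcal O_P$ cannot reach any fixed small distance from it. This is the argument of Cazenave and Lions \cite{CL}.

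\smallskip
\emph{Step 4: the index of $L_-$ for large $b$.} Put $\gamma^2=3b/4$ and $W(u)=\frac13u^2(u^2-\gamma^2)^2$. Then
\[
E(u)=\Big(1-\frac{3b^2}{16}\Big)P+\int\big(u''^2-2u'^2+W(u)\big)dx .
\]
Compare a minimizer with a function that equals $\gamma$ on an interval and has fixed cutoffs at the ends. For large $P$, this bounds the last integral by a constant $C$.

We need an interpolation inequality of the type proved in \cite{CDFL,CSZ}. Let $\delta(u)$ be the distance from $u$ to $\{0,\pm\gamma\}$. On a unit interval, $u$ is $C^1$-close to an affine function, with error at most $\|u''\|_2$. An affine function of slope $k$ has $\delta\ge|k|/12$ on at least half of the interval. Hence $\int u'^2\le C_0\int(u''^2+\delta(u)^2)$ on that interval, with $C_0$ absolute. Rescale to intervals of length $1/\gamma$, sum, and use $W\ge\frac3{16}\gamma^4\delta^2$. This gives
\[
\int u'^2\le\frac{16C_0}{3\gamma^{2}}\int\big(u''^2+W(u)\big).
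\]
For $b\ge b^*$ the prefactor is at most $1/4$. So minimizers of large power satisfy
\[
\sum_jE_j\le C,\qquad E_j=\int_{I_j}\big(u''^2+u'^2+W(u)\big)dx,\qquad I_j=[j\pi,(j+1)\pi].
\]
In particular, $\|u\|_\infty\le C$. Fix a small $\varepsilon=\varepsilon(b)>0$. At most $C/\varepsilon$ intervals have $E_j>\varepsilon$. On each of the others, $u$ is uniformly close to one of $0,\pm\gamma$. If it is close to $0$, then $\int_{I_j}u^2\le CE_j$. Therefore $u$ is close to $\pm\gamma$, with $E_j\le\varepsilon$, on at least $cP-C$ intervals.

Let $\eta\in H^1$ have compact support, and let $\theta$ be a primitive of $\eta$. Subtracting $-\langle L_-u,u\theta^2\rangle=0$ from $Q_-(u\theta)$ and integrating by parts gives
\[
Q_-(u\theta)=\int\Big(u^2\eta'^2+\big(2u'^2-4uu''-2u^2\big)\eta^2\Big)dx .
\]
Take $\eta=\sin x$ on one of the intervals just found, and $\eta=0$ elsewhere. The right side is $-\pi\gamma^2/2+o(1)$ as $\varepsilon\to0$. Different intervals give $Q_-$-orthogonal functions, so $n_+(L_-)\ge cP-C$.

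\smallskip
\emph{Step 5: instability for large $b$.} We use the reduction of \cite{Gr} with the roles of the two operators exchanged. Let $N\ge0$ be the compression of $-L_+$ to $u^\perp$. Its kernel $\mathcal K$ has dimension at most $3$, because $\dim\ker L_+\le2$. On the orthogonal complement $\mathcal Y$ of $u$ and $\mathcal K$, the operator $N$ is positive definite, and $Q_-$ has at least $n_+(L_-)-4$ negative directions.

The form $Q_-$ is a compact perturbation of a coercive form. The min-max principle for $Q_-(s)/\langle N^{-1}s,s\rangle$ on $\mathcal Y$ therefore gives at least $n_+(L_-)-4$ independent solutions of
\[
L_-s=\lambda^2N^{-1}s+k,\qquad s\in\mathcal Y,\quad k\in\mathcal K,\quad\lambda>0 .
\]
For $r=\lambda^{-1}L_-s$ we get $Nr=\lambda s$. Adding a suitable multiple of $u$ to $s$ produces a solution of \eqref{stab}. This proves (ii). \qed
\end{proof}

In \cite{KS}, the instability of flat-top states was attributed to an expected inequality $n_+(L_+)\ge2$. The states in Theorem \ref{T4}(ii) have $n_+(L_+)\le1$. Their instability comes from $L_-$, and the Vakhitov-Kolokolov count $m(u)=0$ would wrongly predict stability.

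\section{Conclusion}\label{S7}

Under (H1) or (H2), the spectral hypothesis of \cite{KS} is equivalent to a visible property of the profile: its extrema alternate in sign. For small $b_3$, this proves the hypothesis on the whole bifurcating continuum and removes it from the stability assertions for all localized states. It also gives orbitally stable sets of states at every power. Some upper bound on $b_3$ is necessary, by Theorem \ref{T4}(ii).

Two questions remain open. First, $b_*$ comes from compactness arguments and is not explicit. At the value $b_3=2$ used in \cite{KS}, our results cover the bifurcating branches while $\|u\|_\infty^2\le3/2$, but not the higher-amplitude part of the snaking diagram. Second, for small $b_3$ we have shown that a non-alternating state has both $n_+(L_-)\ge1$ and $m(u)\ge1$. We have not shown that every such state is spectrally unstable.

\end{document}
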